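\documentclass[11pt,reqno,oneside]{amsart}
\usepackage[a4paper, total={6in, 9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{|\mathcal{D}|}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\pv}{\operatorname{p.v.}}

\title[Pointwise Weyl laws and plasmon resonances]{Sharp Pointwise Weyl Laws and Concentration of Plasmon Resonance without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
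We study how surface plasmons are distributed over the boundary of a smooth bounded domain in $\R^d$, $d\ge3$. Their concentration at places of high curvature was known for local averages, with no rate, under an assumption that amounts to strict convexity when $d=3$. We remove both the assumption and the averaging, and we determine the optimal order of the error. Specifically, we prove a uniform pointwise Weyl law for the eigenfunctions of the Neumann--Poincar\'e operator and their fractional derivatives. The leading term is an explicit function of the principal curvatures, and the remainder has two terms, each of which is shown to be necessary. As consequences we obtain curvature-dependent bounds for individual plasmons, as well as a joint Weyl law and a quantum ergodicity theorem in the presence of commuting operators. The proof combines a parametrix on each frequency scale with a uniform estimate for the short loops of a non-elliptic Hamiltonian flow.
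\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical background and earlier results}

A body of negative permittivity placed in a dielectric supports fields that oscillate along its surface. This effect is called surface plasmon resonance (SPR). Computations show that the resonant fields gather where the surface is strongly curved \cite{BLLW}. Our aim is to describe this quantitatively, at every point of every smooth surface.

Let $D\subset\R^d$, $d\ge3$, be a bounded $C^\infty$ domain. We write $X=\partial D$ and $n=d-1$. Let $\gamma_D$ be equal to $\gamma_c$ in $D$ and to $\gamma_m>0$ outside. A plasmon is a nonzero solution of $\nabla\cdot(\gamma_D\nabla u)=0$ that decays at infinity. Plasmons are described by the single-layer operator and the Neumann--Poincar\'e (NP) operator,
\[
\mathcal S\phi(x)=\frac{1}{(d-2)\varpi_d}\int_X\frac{\phi(y)\,d\sigma(y)}{|x-y|^{d-2}},\qquad
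\mathcal K^*\phi(x)=\frac1{\varpi_d}\int_X\frac{\langle x-y,\nu(x)\rangle}{|x-y|^d}\,\phi(y)\,d\sigma(y),
\]
where $\varpi_d=|\mathbb S^{d-1}|$ and $\nu$ is the outward normal. By the jump relations, the potential $\mathcal S\phi$ is a plasmon when
\[
\mathcal K^*\phi=\lambda\phi,\qquad \lambda=\frac{\gamma_c+\gamma_m}{2(\gamma_c-\gamma_m)} .
\]
Let $(\lambda_j,\phi_j)$ be the eigenpairs with $\lambda_j\ne0$. The operator $\DD:=(2\mathcal S)^{-1}$ on $X$ has principal symbol $|\xi|$, and we normalize the eigenfunctions so that $u_j:=\DD^{-1/2}\phi_j$ are orthonormal in $L^2(X)$. The quantities of interest are $\DD^\alpha\phi_j$. The case $\alpha=0$ gives the surface charge, and $\alpha=-1$ gives twice the potential.

Let $\kappa_1,\dots,\kappa_n$ be the principal curvatures, positive for a ball, and put
\[
\widetilde\kappa_i=\sum_{l\ne i}\kappa_l,\qquad \kappa(x)=\tfrac14\max_i|\widetilde\kappa_i(x)| .
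\]
Since $n\ge2$, $\kappa$ is comparable to the norm of the second fundamental form.

The concentration of the $\phi_j$ was first analyzed by Ammari, Chow and Liu \cite{ACL}. Ammari, Chow, Liu and Sunkula \cite{ACLS} refined the analysis when there are operators commuting with the NP operator. Both papers impose the following hypothesis.

\medskip
\noindent\textbf{Assumption (A).} At each point of $X$, the numbers $\widetilde\kappa_i$ are nonzero and have the same sign.
\medskip

\noindent This says that $\mathcal K^*$ is elliptic. For $d=3$ it means that the Gaussian curvature is positive, so it excludes tori, dumbbells and bodies with a flat point. Theorem 5.1 of \cite{ACLS} sums $|\DD^\alpha\phi_j|^2$ over a joint spectral window in which $|\lambda_j|\asymp h$, and averages the sum over balls of radius $\delta(h)$ around two given points. It states that the quotient of the two averages converges to a quotient of weighted phase-space volumes, for a suitable, slowly vanishing $\delta(h)$. No rate is given. It was suggested in \cite[Section 3.1]{ACL} that Assumption (A) should be unnecessary.

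More is known about the eigenvalues. Their leading asymptotics on general smooth surfaces are due to Miyanishi \cite{Mi} and Miyanishi and Rozenblum \cite{MR}, who build on the work of Birman and Solomyak \cite{BS}. Remainders in the eigenvalue asymptotics of operators of negative order were studied by Andreev \cite{An} and Ivrii \cite[Section 11.8]{Iv}. For $d=3$, Ji, Kawagoe and Miyanishi \cite{JKM} recently obtained the error $o(j^{-1})$ for the $j$-th NP eigenvalue, assuming positive Gaussian curvature and a non-periodicity condition. They record $o(j^{-1/2})$ as the known error without a curvature assumption. Pointwise Weyl laws are classical for elliptic operators \cite{Ho68}, and were proved for elliptic quantum integrable systems under a rank condition in \cite{EGK}. We know of no earlier pointwise law for the NP operator without Assumption (A).

\subsection{Discussion of the results and the technical novelty}

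Let $\alpha>-d/2$ and $p=d+2\alpha$. Define
\begin{equation}\label{eq:W}
W_p^\pm(x)=\frac{1}{p\,4^p(2\pi)^n}\int_{\mathbb S^{n-1}}\Big(\pm\sum_{i=1}^n\widetilde\kappa_i(x)\,\omega_i^2\Big)_+^p\,d\omega .
\end{equation}
Our main result, Theorem \ref{thm:main}, states that for every smooth $D$, uniformly in $x\in X$,
\begin{equation}\label{eq:intro}
\sum_{\pm\lambda_j>h}\big|\DD^\alpha\phi_j(x)\big|^2=h^{-p}\,W_p^\pm(x)+
\begin{cases}
O\big(h^{-p/2}\big),&0<p\le2,\\[1mm]
O\big(h^{-p/2}+\kappa(x)^{p-2}h^{1-p}\big),&p>2.
\end{cases}
\end{equation}
The order of the remainder is optimal for every $d$ and $p$ (Proposition \ref{prop:sharp}). There is no logarithmic loss at the critical exponent $p=2$, which is the case of the functions $u_j$ in $\R^3$. We also prove the joint version of the limit in \cite{ACLS} at single points (Corollary \ref{cor:ratio}), and a quantum ergodicity theorem (Theorem \ref{thm:qe}), both without Assumption (A).

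For $\alpha\le-d/2$ the phase-space integral behind \eqref{eq:intro} diverges. In that range we treat only spectral windows under Assumption (A), as in \cite{ACLS}; see Remark \ref{rem:A}. We do not consider the quasi-static Helmholtz problem.

Under Assumption (A) one can invert the NP operator and use H\"ormander's theorem \cite{Ho68}. Without it, the level set $\{k=h\}$ of the principal symbol $k$ reaches the zero section, and all frequencies $\mu\lesssim h^{-1}$ contribute to \eqref{eq:intro}. At frequency $\mu$ the propagator can be constructed for times of order $\mu^2$, so the spectrum is resolved at scale $\mu^{-2}$. Frequencies below $h^{-1/2}$ are therefore not resolved, and they produce the term $h^{-p/2}$. At higher frequencies $\partial_\xi k$ may be very small, and Hamiltonian trajectories can return to their base point after a short time. The use of rescaling, and the role of such short loops in pointwise asymptotics, go back to Ivrii \cite{Iv,IvLoops}.

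To control the loops we use the fact that $|\xi|^3k(x,\xi)$ is a quadratic form in $\xi$. A normal form for the phase then reduces the problem to a two-dimensional oscillatory integral. Its estimate, Proposition \ref{prop:model}, contains a gain that is summable over all frequency scales, and this is what removes the logarithm.

The paper is arranged as follows. Section 2 collects the facts we need about layer potentials. Section 3 treats the propagator and the oscillatory integral. Section 4 contains the Weyl laws and quantum ergodicity. In Section 5 we deduce the concentration results and show that they are sharp.

\section{Layer potentials as pseudo-differential operators}

\subsection{Symbols and point sources}

We write $\Psi^m$ for the operators on $X$ with symbols in $S^m=S^m_{1,0}$, and $\Psi_h^m$ for the semiclassical class \cite{Zw}. We call $b$ a principal symbol of $B\in\Psi^m$ if the full symbol of $B$ in each chart is $b+O(|\xi|^{m-1})$ for $|\xi|\ge1$, and $|b|\le C(1+|\xi|^m)$ for $|\xi|\le1$. This covers both smooth and homogeneous principal symbols. The inner product of $L^2(X)$ is linear in its first argument.

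Fix $x\in X$ and normal coordinates $y$ centered at $x$. Thus $d\sigma=\sigma_0(y)\,dy$ with $\sigma_0(0)=1$. Fix a cutoff $\chi$ in the chart with $\chi=1$ near $0$. For $\tilde b\in S^m(\R^n)$ define
\[
v[\tilde b](y)=\frac{\chi(y)}{(2\pi)^n\sigma_0(y)}\int e^{iy\cdot\xi}\,\overline{\tilde b(\xi)}\,d\xi,
\qquad\text{so that}\qquad \langle u,v[\tilde b]\rangle=\tilde b(D_y)(\chi u)(0).
\]
If $B\in\Psi^m$ has full symbol $\tilde b$ at $y=0$, then
\begin{equation}\label{eq:source}
Bu(x)=\langle u,\,v[\tilde b]+v_\infty\rangle\qquad\text{with } v_\infty\in C^\infty(X).
\end{equation}
All these objects are bounded uniformly in $x$, and so are all constants below.

We shall use two standard facts \cite[Chapter VIII]{Ta81}, \cite[Section 7.7]{Ho1}. Both hold uniformly when the phases, amplitudes and operators range over bounded sets.
\begin{itemize}
\item[(O1)] Let $B\in\Psi^m$, and let $\Phi$ be real with $d\Phi\neq0$ on the support of $A\in C_c^\infty$. Then $e^{-i\mu\Phi}B(e^{i\mu\Phi}A)$ has a complete asymptotic expansion in $C^\infty$ as $\mu\to\infty$. The expansion depends smoothly on parameters and has the form $\tilde b(y,\mu\,d\Phi)A+O(\mu^{m-1})$, where $\tilde b$ is the full symbol.
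\item[(O2)] An integral $\int e^{i\lambda\varphi}a$ over a fixed compact subset of $\R^l$ is $O(\lambda^{-N})$ for all $N$ if $|\nabla\varphi|\ge c$. It is $O(\lambda^{-l/2})$ if $|\nabla\varphi|+|\det\varphi''|\ge c$.
\end{itemize}

\subsection{The symmetrized NP operator}

On $X$, the operators $\mathcal S$ and $\mathcal K^*$ are classical pseudo-differential operators of order $-1$. The first is positive and injective, with principal symbol $(2|\xi|)^{-1}$, and Plemelj's identity $\mathcal S\mathcal K^*=\mathcal K\mathcal S$ holds; see \cite{KPS} and \cite[Chapter 12, Appendix C]{Ta}. The powers $\DD^s$ are classical of order $s$ by Seeley's theorem \cite{Se}. Hence
\[
K:=\DD^{-1/2}\mathcal K^*\DD^{1/2}
\]
is a self-adjoint classical operator of order $-1$, and $Ku_j=\lambda_ju_j$. Each $u_j$ is smooth, because $u_j=\lambda_j^{-N}K^Nu_j$ for all $N$.

In coordinates along the principal directions at $x$, the leading part of the kernel of $\mathcal K^*$ is $(2\varpi_d)^{-1}|y|^{-d}\sum\kappa_iy_i^2$. The Fourier transform of $\varpi_d^{-1}|y|^{-d}y_i^2$ is $\partial_{\xi_i}(\xi_i/2|\xi|)$. This gives the known formula (cf.\ \cite{MR,ACL}) for the principal symbol of $K$:
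\begin{equation}\label{eq:k}
k(x,\xi)=\frac{\sum_i\widetilde\kappa_i(x)\xi_i^2}{4|\xi|^3}=\kappa(x)\,q_0(\xi),\qquad q_0(\xi)=\frac{\langle Q\xi,\xi\rangle}{|\xi|^3}.
\end{equation}
Here $Q=Q(x)$ is a real symmetric matrix with $\|Q\|=1$. If $\kappa(x)=0$ we take $Q=I$. No regularity of $Q$ in $x$ will be needed.

\section{The propagator and a model oscillatory integral}

\subsection{The propagator at a fixed frequency}

We keep $x$ fixed and write $\kappa=\kappa(x)$.

\begin{Lemma}\label{lem:wkb}
There are $t_1>0$ and a real function $q(t,\xi)$, defined for $\xi\ne0$ and $|t|\le t_1|\xi|^2$, such that
\begin{equation}\label{eq:q}
q(t,\xi)=q_0(\xi)+t^2q_1(t,\xi),\qquad q(r^2t,r\xi)=r^{-1}q(t,\xi)\quad(r>0),
\end{equation}
where $q_1$ is smooth with bounds uniform in $x$, and such that the following holds for all small $t_0>0$.

Let $\mu\ge1$. Let $v=v[b_2]$, where $b_2\in S^{m_2}$ is supported in $\mu/2\le|\xi|\le2\mu$. Let $w=v[b_1]+v_\infty$, where $b_1\in S^{m_1}$ is supported in $|\xi|\le2\mu$ and $v_\infty$ is smooth. Put $p=n+m_1+m_2$. Then for each $N$ and $|t|\le t_0$,
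\begin{equation}\label{eq:wkb}
\langle e^{i\mu^2tK}v,w\rangle=\mu^p\int e^{i\mu\kappa t\,q(t,\xi)}a(t,\xi)\,d\xi+O(|t|\mu^{-N}).
\end{equation}
The amplitude $a$ is supported in $1/4\le|\xi|\le4$, is bounded in $C^\infty$, and satisfies
\begin{equation}\label{eq:a0}
a(0,\xi)=(2\pi)^{-n}\mu^{-m_1-m_2}(b_1\overline{b_2})(\mu\xi)+O(\mu^{-1}).
\end{equation}
The bounds are uniform in $x$ and $\mu$, and for $b_1,b_2,v_\infty$ in bounded sets.
\end{Lemma}

\begin{proof}
Let $\Phi(t,y,\eta)$ solve the Hamilton--Jacobi equation
\[
\partial_t\Phi=k(y,\partial_y\Phi),\qquad \Phi(0,y,\eta)=y\cdot\eta .
\]
For $|\eta|\asymp1$ the solution exists near $\operatorname{supp}\chi$ for a fixed short time. Since $k$ has degree $-1$, uniqueness gives $\Phi(r^2t,y,r\eta)=r\Phi(t,y,\eta)$.

By (O1), the equation $(\partial_t-i\mu^2K)(e^{i\mu\Phi}A)=0$ reduces to a sequence of transport equations along the vector field $\partial_t-\partial_\xi k(y,\partial_y\Phi)\cdot\partial_y$. We solve finitely many of them, with $A|_{t=0}=\chi/\sigma_0$. This gives $U=e^{i\mu\Phi}A$, with $A$ bounded in $C^\infty$ and $(\partial_t-i\mu^2K)U$ as small in $L^2$ as any prescribed power of $\mu^{-1}$. By Duhamel's formula and unitarity,
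\[
e^{i\mu^2tK}v=\frac{\mu^n}{(2\pi)^n}\int U(t,\cdot,\eta)\,\overline{b_2(\mu\eta)}\,d\eta+O_{L^2}(|t|\mu^{-N'}),
\]
with $N'$ as large as we wish. The norm $\|w\|_{L^2}$ is bounded by a power of $\mu$. By (O1) again,
\[
\langle U,w\rangle=\mu^{m_1}e^{i\mu\Phi(t,0,\eta)}A_1(t,\eta),
\]
where $A_1$ is bounded in $C^\infty$ and $A_1(0,\eta)=\mu^{-m_1}b_1(\mu\eta)+O(\mu^{-1})$. We have thus obtained \eqref{eq:wkb} and \eqref{eq:a0} with the phase $\mu\Phi(t,0,\eta)$.

It remains to put the phase in normal form. Let $\zeta(t,\eta)=\partial_y\Phi(t,0,\eta)$. By the Hamilton--Jacobi equation and \eqref{eq:k},
\[
\Phi(t,0,\eta)=\kappa t\,q,\qquad q:=\int_0^1q_0\big(\zeta(\tau t,\eta)\big)\,d\tau .
\]
We take $\xi=\int_0^1\zeta(\tau t,\eta)\,d\tau$ as the new variable of integration. The map $\eta\mapsto\xi$ is the identity at $t=0$, and it commutes with the scaling $(t,\eta)\mapsto(r^2t,r\eta)$. This gives the second property in \eqref{eq:q}. Moreover, $\zeta(\tau t,\eta)=\xi+tZ$, where $Z$ is smooth and $\int_0^1Z\,d\tau=0$. When we expand $q_0$ at $\xi$, the linear term therefore integrates to zero. This gives the first property.
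\end{proof}

\subsection{The model integral}

Let $q$ be as in \eqref{eq:q}. Let $a$ range over a bounded set of smooth functions supported in $|t|\le t_0$, $1/4\le|\xi|\le4$. For $L\ge0$ and $M\ge1$ define
\[
T(a)=\frac12\int a(0,\xi)\,d\xi+\frac1{2\pi i}\,\pv\!\iint e^{it(Lq(t,\xi)-M)}a(t,\xi)\,d\xi\,\frac{dt}{t}.
\]

\begin{Proposition}\label{prop:model}
There are $t_0,\delta_0>0$ such that, for every $N$,
\[
\Big|T(a)-\int_{Lq_0(\xi)>M}a(0,\xi)\,d\xi\Big|\le C\,\cE(L,M),
\]
where, with $\eps=M/L$ and $Y=M^{3/2}L^{-1/2}$,
\[
\cE(L,M)=\begin{cases}M^{-N},&L\le\delta_0M,\\[1mm]
M^{-1}\big(\eps^{1/6}+\min(Y,Y^{-1})^{1/2}\big),&L>\delta_0M.\end{cases}
\]
The constants are uniform over all $Q$ with $\|Q\|=1$ and over bounded sets of $q_1$.
\end{Proposition}

\begin{proof}
\emph{Step 1: the case $L\le\delta_0M$.} If $\delta_0$ is small, then $Lq_0<M$ on the support of $a$, and $t'=t(1-Lq/M)$ is a change of variable with uniform bounds. For fixed $\xi$, the integrand of $T(a)$ becomes
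\[
\frac12\tilde a(0)+\frac1{2\pi i}\,\pv\!\int e^{-iMt'}\tilde a(t')\,\frac{dt'}{t'},
\]
with $\tilde a$ bounded in $C_c^\infty$. This expression is $O(M^{-N})$.

\smallskip
From now on $L>\delta_0M$, so that $L\ge\delta_0$ and $\eps\le\delta_0^{-1}$. Put
\[
\mathcal J(t)=\int e^{iLtq(t,\xi)}a(t,\xi)\,d\xi,\qquad \mathcal J_0(t)=\int e^{iLtq_0(\xi)}a(0,\xi)\,d\xi .
\]
For $\tau\neq0$ we have
\begin{equation}\label{eq:step}
1_{(0,\infty)}(\tau)=\frac12+\frac1{2\pi i}\,\pv\!\int e^{it\tau}\,\frac{dt}t ,
\end{equation}
and the symmetric truncations of this integral converge boundedly. Hence it suffices to estimate
\[
\Delta=\int e^{-iMt}\big(\mathcal J(t)-\mathcal J_0(t)\big)\frac{dt}{t}.
\]

\emph{Step 2: localization.} Suppose that $\nabla q_0(\omega_0)=0$ at a unit vector $\omega_0$. Euler's identity gives $q_0(\omega_0)=0$, and then $Q\omega_0=0$. An eigenvector of $Q$ with eigenvalue $\pm1$ is orthogonal to $\omega_0$. Along the great circle in that direction, the second derivative of $q_0$ at $\omega_0$ is $\pm2$.

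The set of pairs $(Q,\omega_0)$ is compact. By a partition of unity in $\omega=\xi/|\xi|$, we may therefore assume that on the support of $a$ one of the following holds:
\begin{itemize}
\item[(a)] $|\nabla q_0|\ge c$;
\item[(b)] $\omega$ lies in a small patch with coordinates $(\theta,\omega')\in\R\times\R^{n-2}$, in which $|\partial_\theta^2q_0|\ge1$ and $\partial_\theta q_0$ has a zero for each $\omega'$.
\end{itemize}

In case (a), interpolate between $\mathcal J_0$ and $\mathcal J$ using the phase $q_0+\tau t^2q_1$ and the amplitude $a(\tau t,\xi)$, for $0\le\tau\le1$. Differentiating in $\tau$ and using (O2), we get
\[
|\mathcal J-\mathcal J_0|\le C(|t|+L|t|^3)(1+L|t|)^{-4}\qquad(|t|\le t_0).
\]
For $|t|\ge t_0$ we have $\mathcal J=0$ and $|\mathcal J_0|\le C(L|t|)^{-1}$. Thus $|\Delta|\le C/L=C\eps/M$, which is sufficient.

\smallskip
\emph{Step 3: reduction to two variables in case (b).} Substitute $\xi=r\omega$ and $t=r^2s$. Then $dt/t=ds/s$, and by \eqref{eq:q} the phase is $Lrs\,q(s,\omega)-Mr^2s$. If $t_0$ is small, the Morse lemma with parameters provides a coordinate $\vartheta$, replacing $\theta$, in which
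\[
q(s,\omega)=c(s,\omega')\pm\vartheta^2 .
\]
Here $c$ is the critical value of $q$ in $\theta$. Since $\partial_sq=0$ at $s=0$, the same is true of $c$.

We fix $\omega'$, drop it from the notation, and write $c(s)=c(0)+s^2c_1(s)$ with $c_1$ extended to a function in $C_c^\infty(\R)$. Integration in $\vartheta$ produces the amplitude $A(s,r;Lrs)$, where
\[
A(s,r;\lambda)=\int e^{\pm i\lambda\vartheta^2}\tilde a(s,r,\vartheta)\,d\vartheta,\qquad
|\partial_{s,r}^\gamma\partial_\lambda^lA|\le C_{\gamma,l}(1+|\lambda|)^{-1/2-l}.
\]
The function $A$ has compact support in $s$ and in $r\in[1/4,4]$. For $\mathcal J_0$ the same computation gives $c(0)$ and $A(0,r;Lrs)$.

Choose an even $\psi\in C_c^\infty(\{1/2<|z|<2\})$ with $\sum_{S\in2^{\mathbb Z}}\psi(s/S)=1$ for $s\neq0$. For $0\le\tau\le1$ put
\[
I_S(\tau)=\iint e^{i\varphi_\tau}A(\tau s,r;Lrs)\,\psi(s/S)\,\frac{ds}{s}\,dr,\qquad
\varphi_\tau=Lrs\big(c(0)+\tau s^2c_1(s)\big)-Mr^2s .
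\]
Then $\Delta$ is the integral over $\omega'$ of $\sum_S\big(I_S(1)-I_S(0)\big)$, and we shall bound this sum uniformly in $\omega'$.

In the variables $z=s/S$ and $r$, the amplitude of $I_S(\tau)$ is $O((LS)^{-1/2})$ with all its derivatives. The amplitude of $\partial_\tau I_S(\tau)$ is $O((S+LS^3)(LS)^{-1/2})$ with all its derivatives. We use the second bound for $S\le L^{-1/3}$ and the first for $S>L^{-1/3}$. This gives
\[
\sum_S|I_S(1)-I_S(0)|\le CL^{-1/3}=CM^{-1}Y^{2/3},
\]
which proves the proposition when $Y\le1$. For $Y\ge1$ we divide the values of $S$ into three ranges, using a small fixed $\delta>0$.

\smallskip
\emph{Step 4: the range $S\le\delta\eps^{1/2}$, where there are no loops.} The vector field $V=s\partial_s-r\partial_r$ annihilates $rs$. Hence
\[
V\varphi_\tau=Mr^2s+\tau Lrs^2\,\partial_s\big(s^2c_1(s)\big).
\]
The last term is $O(LS^3)$, and $LS^3\le\delta^2MS$. So $|V\varphi_\tau|\ge cMS$, and $|V^l\varphi_\tau|\le C_lMS$ for $l\ge1$. Integrating by parts along $V$ in $\partial_\tau I_S$, we obtain
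\[
|I_S(1)-I_S(0)|\le C(S+LS^3)(LS)^{-1/2}(1+MS)^{-3}.
\]
The sum over $S$ is at most
\[
C(LM)^{-1/2}+CL^{1/2}M^{-5/2}=CM^{-1}(\eps^{1/2}+Y^{-1}).
\]

For $\tau=0$ the integration by parts needs no restriction on $S$. It gives $|I_S(0)|\le C(LS)^{-1/2}(MS)^{-1}$ for all $S$. Since
\begin{equation}\label{eq:sumII}
\sum_{S>\delta\eps^{1/2}}(LS)^{-1/2}(MS)^{-1}\le CM^{-1}Y^{-1/2},
\end{equation}
it remains only to estimate $I_S(1)$ for $S>\delta\eps^{1/2}$.

\smallskip
\emph{Step 5: the range $\delta\eps^{1/2}<S\le\delta\eps^{1/3}$, where the loops are nondegenerate.} Put $g_0=c(0)/\eps$ and $g_1=c_1(0)S^2/\eps$. Then
\[
\varphi_1=MS\big(\Upsilon(z,r)+O(S^3/\eps)\big),\qquad \Upsilon=rz(g_0+g_1z^2)-r^2z,
\]
and the error term is $O(\delta^3)$ with all its derivatives. We have
\[
\Upsilon_r=z(g_0+g_1z^2-2r),\qquad \Upsilon_z=r(g_0+3g_1z^2-r).
\]
If $|g_0|+|g_1|$ exceeds a large constant, then $|\nabla\Upsilon|\ge c(|g_0|+|g_1|)$. In that case (O2) applies to the phase divided by $|g_0|+|g_1|$.

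Otherwise $\Upsilon$ belongs to a compact family. At a critical point we have $g_1z^2=-r/2$ and $\Upsilon_{rz}=-r$. Also $\Upsilon_{rr}=-2z$ and $\Upsilon_{zz}=6rg_1z$. Therefore
\[
\det\Upsilon''=-12rg_1z^2-r^2=5r^2 .
\]
By compactness, $|\nabla\Upsilon|+|\det\Upsilon''|\ge c$. This inequality survives the perturbation $O(\delta^3)$ if $\delta$ is small.

In both cases (O2) yields $|I_S(1)|\le C(LS)^{-1/2}(MS)^{-1}$. By \eqref{eq:sumII}, the sum over this range is $O(M^{-1}Y^{-1/2})$.

\smallskip
\emph{Step 6: the range $S>\delta\eps^{1/3}$.} Here we use only that $\partial_r^2\varphi_1=-2Ms$. Van der Corput's lemma in $r$ gives $|I_S(1)|\le C(LS)^{-1/2}(MS)^{-1/2}$. The sum is at most
\[
C(LM)^{-1/2}\eps^{-1/3}=CM^{-1}\eps^{1/6}.
\]
Adding the bounds of Steps 4--6 proves the proposition for $Y\ge1$.
\end{proof}

\section{Generalized Weyl laws}

\subsection{The pointwise law}

For $p>0$ and $0<h\le1$ put
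\[
\cR_p(h,x)=h^{-p/2}\big(1+\kappa(x)^2/h\big)^{(p-2)_+/2}.
\]
This is the size of the remainder in \eqref{eq:intro}. In particular, $\cR_p\le Ch^{-p+\min(1,p/2)}$.

\begin{Theorem}\label{thm:weyl}
For $i=1,2$, let $B_i\in\Psi^{m_i}$ have principal symbol $b_i$, and suppose that $p_i:=n+2m_i>0$. Then, for $x\in X$ and $0<h\le1$,
\[
\Big|\sum_{\pm\lambda_j>h}B_1u_j(x)\overline{B_2u_j(x)}-\frac1{(2\pi)^n}\int_{\pm k(x,\xi)>h}(b_1\overline{b_2})(x,\xi)\,d\xi\Big|
\le C\,\big(\cR_{p_1}\cR_{p_2}\big)^{1/2}(h,x).
\]
The constant is uniform when the operators and their principal symbols range over bounded sets.
\end{Theorem}

\begin{proof}
Replacing $K$ by $-K$ replaces $Q$ by $-Q$, so it is enough to treat the sign $+$. Put $p=(p_1+p_2)/2$ and $\Pi=1_{(h,\infty)}(K)$. Let $w$ and $v$ be the distributions associated with $B_1$ and $B_2$ by \eqref{eq:source}. The sum in the theorem is $\langle\Pi v,w\rangle$.

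\smallskip
\emph{Step 1: frequency scales.} For $l\ge0$ let
\[
\mu_l=2^lh^{-1/2},\qquad L_l=\mu_l\kappa,\qquad M_l=\mu_l^2h=4^l .
\]
Fix $N>\max(p_1,p_2)$. Put $\cE_0=1$, and $\cE_l=\cE(L_l,M_l)$ for $l\ge1$. We claim that
\begin{equation}\label{eq:sum}
\sum_{l\ge0}\mu_l^{p_i/2}\cE_l^{1/2}\le C\,\cR_{p_i}^{1/2}.
\end{equation}
The indices with $l=0$ or $L_l\le\delta_0M_l$ contribute $O(h^{-p_i/4})$. For the other indices we have $2^l<\kappa/(\delta_0\sqrt h)$, and hence
\[
\mu_l^{p_i/2}M_l^{-1/2}=h^{-p_i/4}\,2^{l(p_i-2)/2}\le C\,\cR_{p_i}^{1/2}.
\]
The numbers $\eps_l$ and $Y_l$ form geometric progressions, and $\eps_l\le\delta_0^{-1}$ for these indices. So the sum of $\eps_l^{1/12}+\min(Y_l,Y_l^{-1})^{1/4}$ over them is bounded. This proves \eqref{eq:sum}.

Let $\beta$ be a real smooth function on $\R^n$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Put $\beta_{\le l}(\xi)=\beta(\xi/\mu_l)$ and $\beta_l=\beta_{\le l}-\beta_{\le l-1}$. Let $v_{\le l}$ be obtained from $v$ by multiplying its symbol by $\beta_{\le l}$ and keeping its smooth part. Put $v_0=v_{\le0}$ and $v_l=v_{\le l}-v_{\le l-1}$, and define $w_{\le l}$ and $w_l$ in the same way. Since $\Pi$ has a smooth kernel,
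\begin{equation}\label{eq:tele}
\langle\Pi v,w\rangle=\langle\Pi v_0,w_0\rangle+\sum_{l\ge1}\big(\langle\Pi v_l,w_{\le l}\rangle+\langle\Pi v_{\le l-1},w_l\rangle\big).
\end{equation}
Because $p_i>0$, we have $\|v_0\|^2\le C\mu_0^{p_2}$ and $\|w_0\|^2\le C\mu_0^{p_1}$. So the first term in \eqref{eq:tele} is $O(\mu_0^p)$.

\smallskip
\emph{Step 2: the smoothed projections.} Let $\chi_0\in C_c^\infty(-t_0,t_0)$ be real, even, and equal to $1$ near $0$. Define
\[
\Theta(\tau)=\frac12+\frac1{2\pi i}\,\pv\!\int e^{it\tau}\chi_0(t)\,\frac{dt}t,\qquad G=1_{(0,\infty)}-\Theta .
\]
The function $\Theta$ is real. By \eqref{eq:step}, $G$ is bounded and rapidly decreasing. For a function $f$ write $f_l=f(\mu_l^2(K-h))$. Then $\Pi=\Theta_l+G_l$ for every $l$.

For $l\ge1$, Lemma \ref{lem:wkb} gives
\[
\langle\Theta_lv_l,w_{\le l}\rangle=\mu_l^p\,T(\chi_0a)+O(\mu_l^{-N'}),
\]
with $L=L_l$, $M=M_l$ and $N'$ arbitrary. The condition $L_lq_0(\xi)>M_l$ means $k(x,\mu_l\xi)>h$. So Proposition \ref{prop:model} and \eqref{eq:a0} yield
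\begin{equation}\label{eq:smooth}
\langle\Theta_lv_l,w_{\le l}\rangle=\frac1{(2\pi)^n}\int_{k>h}\beta_l\,\beta_{\le l}\,b_1\overline{b_2}\,d\xi+O(\mu_l^p\cE_l).
\end{equation}
Let us check that the other errors are absorbed here. The term $O(\mu_l^{-N'})$ is absorbed because $M_l\le\mu_l^2$ and $L_l\le C\mu_l$. The lower-order parts of the symbols enter the integral only if $L_l>\delta_0M_l$, and in that case $\mu_l^{-1}\le C/L_l\le C\cE_l$.

Exchanging the roles of $v$ and $w$, we get the same formula for $\langle\Theta_lv_{\le l-1},w_l\rangle$, with $\beta_{\le l-1}$ in place of $\beta_{\le l}$. Now
\[
\sum_{l\ge1}\beta_l(\beta_{\le l}+\beta_{\le l-1})=1-\beta_{\le0}^2,\qquad
\int\beta_{\le0}^2|b_1b_2|\,d\xi\le C\mu_0^p .
\]
Therefore, if $\Pi$ is replaced by $\Theta_l$ in the $l$-th term of \eqref{eq:tele}, we obtain the integral in the theorem with an error $O(\sum_l\mu_l^p\cE_l)$. By \eqref{eq:sum}, this error has the required size.

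\smallskip
\emph{Step 3: the Tauberian error.} Put $G^*(\tau)=\sup_{|\tau'|\ge|\tau|}|G(\tau')|$. There is a function $\rho\ge G^*$ of the form $\rho(\tau)=\int e^{it\tau}\tilde\rho(t)\,dt$ with $\tilde\rho\in C_c^\infty(-t_0,t_0)$. To see this, take $\rho_0\ge0$ of this form with $\rho_0\ge1$ on $[0,1]$, and let
\[
\rho=\sum_{i\in\mathbb Z}\Big(\sup_{[i,i+1]}G^*\Big)\rho_0(\cdot-i).
\]

For $l\ge1$, Lemma \ref{lem:wkb} gives $\langle\rho_lv_l,v_l\rangle=2\pi i\,\mu_l^{p_2}\,T(t\tilde\rho a)+O(\mu_l^{-N'})$. The amplitude $t\tilde\rho a$ vanishes at $t=0$, so Proposition \ref{prop:model} gives
\[
\langle\rho_lv_l,v_l\rangle\le C\mu_l^{p_2}\cE_l,\qquad\text{and likewise}\qquad \langle\rho_lw_l,w_l\rangle\le C\mu_l^{p_1}\cE_l .
\]
For $l=0$ these bounds follow from the bounds on $\|v_0\|$ and $\|w_0\|$.

If $l',l''\le l$, then $|G_l|\le\rho_{l'}$ and $|G_l|\le\rho_{l''}$ as functions of $K$. By the Cauchy--Schwarz inequality,
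\[
|\langle G_lv_{l'},w_{l''}\rangle|\le C\,\mu_{l'}^{p_2/2}\cE_{l'}^{1/2}\;\mu_{l''}^{p_1/2}\cE_{l''}^{1/2}.
\]
Each pair $(l',l'')$ occurs at most once in \eqref{eq:tele}, namely with $l=\max(l',l'')$. Summing over the pairs and using \eqref{eq:sum} finishes the proof.
\end{proof}

\subsection{The joint law for commuting operators}

Let $J\ge0$. Let $P_{1,h},\dots,P_{J,h}$ be self-adjoint semiclassical pseudo-differential operators that commute with one another and with $K$. Suppose that their principal symbols $f_1,\dots,f_J$ do not depend on $h$. An example is the angular momentum $hD_\theta$ on a surface of revolution. We do not require the symbols to be functionally independent.

Choose the $u_j$ to be joint eigenfunctions, say $P_{i,h}u_j=e_{j,i}u_j$, and put
\[
\Lambda_j=(\lambda_j/h,e_j)\in\R\times\R^J,\qquad F=(k,f_1,\dots,f_J).
\]
Points of $\R\times\R^J$ are written $(\lambda,e)$.

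\begin{Theorem}\label{thm:joint}
Let $B$ be classical of order $m$, with homogeneous principal symbol $b$ and $p=n+2m>0$. Let $A_h\in\Psi_h^0$ have principal symbol $a$. Let $g$ be a bounded Borel function on $\R^{1+J}$ that vanishes for small $|\lambda|$. Suppose that $g$ is continuous at $F(x,\xi)$ for almost every $\xi\in T_x^*X$. If $x_h\to x$ as $h\to0$, then
\[
h^p\sum_jg(\Lambda_j)\,|BA_hu_j(x_h)|^2\longrightarrow\frac1{(2\pi)^n}\int_{T^*_xX}g(F(x,\xi))\,|ab|^2(x,\xi)\,d\xi .
\]
\end{Theorem}

\begin{proof}
Let $\mathfrak m_h=h^p\sum_j|BA_hu_j(x_h)|^2\delta_{\Lambda_j}$. Let $\mathfrak m$ be the image of $(2\pi)^{-n}|ab|^2d\xi$ under $F(x,\cdot)$.

For a multi-index $\gamma$, the operator $A_hP_h^\gamma$ belongs to $\Psi_h^{m'}$ for some $m'\ge0$. Cutting its symbol at $|h\xi|\asymp1$, we write it as $A_h'+h^{m'}A_h''$, where $A'_h$ is bounded in $\Psi^0$ and $A''_h$ is bounded in $\Psi^{m'}$. Fix $r>0$. We apply Theorem \ref{thm:weyl} at the level $rh$ to the pairs $(BA_h',BA_h)$ and $(BA_h'',BA_h)$. Since $\cR_s=o(h^{-s})$ for every $s>0$, we obtain
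\[
\int_{\pm\lambda>r}e^\gamma\,d\mathfrak m_h\longrightarrow\int_{\pm\lambda>r}e^\gamma\,d\mathfrak m .
\]

The set $\{|k|>r\}$ is bounded, so $e$ is bounded on the support of the limit measure. By the method of moments, the same convergence holds with $e^\gamma$ replaced by any bounded continuous function of $e$. Approximating by step functions in $\lambda$, we find that $\mathfrak m_h\to\mathfrak m$ vaguely on $\{\lambda\ne0\}$. The masses of $\{|\lambda|>r\}$ also converge, so the restrictions to this set converge weakly. The portmanteau theorem now gives the result.
\end{proof}

\subsection{Quantum ergodicity}

Let $\cC\subset\{|\lambda|>r\}$ be open, with $r>0$, and suppose that $F^{-1}(\partial\cC)$ has measure zero. Put $\Omega=F^{-1}(\cC)$. Without Assumption (A), a trajectory in $\Omega$ may reach the zero section in finite time. We therefore define invariance infinitesimally. Let
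\[
\mathcal I=\big\{u\in L^2(\Omega):\ \{k,u\}=\{f_1,u\}=\dots=\{f_J,u\}=0\ \text{in the sense of distributions}\big\},
\]
and let $\bar a$ denote the orthogonal projection of $a$ onto $\mathcal I$. Under Assumption (A), this is the time average along the joint flow. The next proof uses a known device, the invariance of the quantum variance under the addition of commutators; compare \cite{Ze,CHT}.

\begin{Theorem}\label{thm:qe}
Let $A_h\in\Psi^0_h$ have real principal symbol $a$, and let $g$ be real, bounded and continuous. Then
\[
\limsup_{h\to0}\ (2\pi h)^n\sum_{\Lambda_j\in\cC}\big|\langle A_hu_j,u_j\rangle-g(\Lambda_j)\big|^2\le\int_\Omega|\bar a-g\circ F|^2\,dx\,d\xi .
\]
\end{Theorem}

\begin{proof}
For real $c_0,\dots,c_J\in C_c^\infty(\Omega)$ put $a'=\{k,c_0\}+\sum_i\{f_i,c_i\}$. Hamiltonian vector fields preserve volume. So, by the definition of $\mathcal I$, such functions approximate $a-\bar a$ in $L^2(\Omega)$.

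The support of $c_0$ avoids the zero section, and there $K/h$ is a semiclassical operator with principal symbol $k$. Hence
\[
A_h'=\frac ih[K/h,\Op_h(c_0)]+\sum_l\frac ih[P_{l,h},\Op_h(c_l)]
\]
belongs to $\Psi_h^0$ and has principal symbol $a'$. Also $\langle A'_hu_j,u_j\rangle=0$. With $T_h=A_h-A'_h$ and $g_j=g(\Lambda_j)$, it follows that
\[
|\langle A_hu_j,u_j\rangle-g_j|^2\le\|(T_h-g_j)u_j\|^2=(1+g_j)\|T_hu_j\|^2-g_j\|(T_h+1)u_j\|^2+g_j+g_j^2 .
\]

We apply Theorem \ref{thm:joint} with $B=I$ to each term, and integrate over $x$. Its hypothesis holds for almost every $x$ by Fubini's theorem, and Theorem \ref{thm:weyl} justifies dominated convergence. The upper limit in the statement is therefore at most $\int_\Omega|a-a'-g\circ F|^2$. Now let $a'\to a-\bar a$.
\end{proof}

\begin{Remark}
Take $g=0$, and apply the theorem to $a-a_1$, where $a_1$ is a smooth approximation of $\bar a$. This gives the variance estimate of \cite[Section 4]{ACLS} without Assumption (A).

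Suppose next that the joint flow is ergodic on the leaves, in the sense that $\mathcal I$ consists of functions of $F$. Then $\bar a$ is the average of $a$ over each leaf. In particular, let $J=0$ and $\cC=(1,\infty)$. By homogeneity, $a=\varphi(x)$ has the constant average $\int\varphi W_n^+d\sigma/\int W_n^+d\sigma$. The usual extraction argument then gives a density-one subsequence of the positive eigenvalues along which $|u_j|^2d\sigma$ converges weakly to $W_n^+d\sigma/\int W_n^+d\sigma$.
\end{Remark}

\section{Concentration of plasmon resonances in electrostatics}

\subsection{Concentration at points of high curvature}

We can now state the main result. Recall that $D\subset\R^d$, $d\ge3$, is an arbitrary bounded smooth domain. By \eqref{eq:W}, we have $W_p^++W_p^-\asymp\kappa^p$.

\begin{Theorem}\label{thm:main}
Let $\alpha>-d/2$ and $p=d+2\alpha$. There is a constant $C=C(D,\alpha)$ such that, for all $x\in X$ and $0<h\le1$,
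\begin{equation}\label{eq:main}
\Big|\sum_{\pm\lambda_j>h}\big|\DD^\alpha\phi_j(x)\big|^2-h^{-p}W_p^\pm(x)\Big|\le C\,\cR_p(h,x).
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] If $0<r_1<r_2$ and $W_p^\pm(y)>0$, then as $h\to0$,
\[
\frac{\sum_{r_1h<\pm\lambda_j\le r_2h}|\DD^\alpha\phi_j(x)|^2}{\sum_{r_1h<\pm\lambda_j\le r_2h}|\DD^\alpha\phi_j(y)|^2}=\frac{W_p^\pm(x)}{W_p^\pm(y)}+O\big(h^{\min(1,p/2)}\big).
\]
\item[(ii)] Every eigenfunction satisfies $|\DD^\alpha\phi_j(x)|^2\le C\,\cR_p(|\lambda_j|,x)$.
\end{itemize}
\end{Theorem}

\begin{proof}
Apply Theorem \ref{thm:weyl} with $B_1=B_2=\DD^{\alpha+1/2}$, so that $B_iu_j=\DD^\alpha\phi_j$ and $p_i=p$. By \eqref{eq:k}, integration in polar coordinates gives
\[
(2\pi)^{-n}\int_{\pm k>h}|\xi|^{p-n}d\xi=h^{-p}W_p^\pm(x).
\]
This proves \eqref{eq:main}. For (i), subtract the formulas at the levels $r_1h$ and $r_2h$. For (ii), observe that the sum in \eqref{eq:main} jumps at $h=|\lambda_j|$ by at least $|\DD^\alpha\phi_j(x)|^2$, whereas the main term is continuous in $h$.
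\end{proof}

The following corollary is the counterpart of \cite[Theorem 5.1]{ACLS}. It needs neither Assumption (A) nor a choice of averaging radius.

\begin{Corollary}\label{cor:ratio}
In the setting of Theorem \ref{thm:joint}, let $\alpha>-d/2$, and let $\cC\subset\{|\lambda|>r\}$ be a Borel set, with $r>0$. Put
\[
V_\cC(x)=\int_{F(x,\xi)\in\cC}|\xi|^{1+2\alpha}\,d\xi .
\]
Suppose that $F^{-1}(\partial\cC)$ meets the fibers over $x$ and $y$ in null sets, and that $V_\cC(y)>0$. Then
\[
\lim_{h\to0}\frac{\sum_{\Lambda_j\in\cC}|\DD^\alpha\phi_j(x)|^2}{\sum_{\Lambda_j\in\cC}|\DD^\alpha\phi_j(y)|^2}=\frac{V_\cC(x)}{V_\cC(y)} .
\]
The limit is unchanged if the two sums are averaged over balls around $x$ and $y$ of any radius $\delta(h)\to0$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{thm:joint} with $g=1_\cC$, $A_h=I$ and $B=\DD^{\alpha+1/2}$. Convergence along every family $x_h\to x$ implies convergence of the averages.
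\end{proof}

\begin{Corollary}
For every bounded smooth domain,
\[
\#\{j:\pm\lambda_j>h\}=C_\pm h^{-n}+O(h^{1-n}),\qquad C_\pm=\int_XW_n^\pm\,d\sigma .
\]
If $d=3$, the positive and the negative eigenvalues, each ordered by decreasing modulus, satisfy $|\lambda_j^\pm|=(C_\pm/j)^{1/2}+O(j^{-1})$. Moreover, if $\mathscr H$ and $\mathscr G$ denote the mean and Gaussian curvatures, then uniformly on $X$,
\[
\sum_{|\lambda_j|>h}|u_j(x)|^2=\frac{3\mathscr H(x)^2-\mathscr G(x)}{128\pi}\,h^{-2}+O(h^{-1}).
\]
\end{Corollary}

\begin{proof}
Take $\alpha=-1/2$, so that $p=n\ge2$, and integrate \eqref{eq:main} over $X$. For $d=3$, the eigenvalue asymptotics follow by inverting the counting function. The last formula follows from
\[
\int_0^{2\pi}(\kappa_1\sin^2\theta+\kappa_2\cos^2\theta)^2\,d\theta=\pi(3\mathscr H^2-\mathscr G).\qedhere
\]
\end{proof}

\begin{Remark}\label{rem:A}
Under Assumption (A), the statements about spectral windows extend to every real $\alpha$. Indeed, $K$ is then elliptic. If $\Pi_0$ is the projection onto its kernel, then $E=(K+\Pi_0)^{-1}$ is classical of order $1$, and $Bu_j=\lambda_j^NBE^Nu_j$. Choose $N$ with $p+2N\ge2$, apply Theorem \ref{thm:weyl} to $BE^N$, and sum by parts. This gives
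\[
\sum_{r_1h<\pm\lambda_j\le r_2h}|\DD^\alpha\phi_j(x)|^2=\frac{h^{-p}}{(2\pi)^n}\int_{r_1<\pm k\le r_2}|\xi|^{1+2\alpha}d\xi+O(h^{1-p}).
\]
Similarly, Theorem \ref{thm:joint} with $BE^N$ and $g=\lambda^{2N}1_\cC$ extends Corollary \ref{cor:ratio} to all $\alpha$ when $\cC$ is bounded.
\end{Remark}

\subsection{Two examples: optimality of the remainder}

The ball accounts for the term $h^{1-p}$ in \eqref{eq:intro}, and a flat point accounts for the term $h^{-p/2}$. Let $\operatorname{Err}^\pm(h,x)$ denote the left-hand side of \eqref{eq:main}.

\begin{Proposition}\label{prop:sharp}
Let $d\ge3$ and $p>0$.
\begin{itemize}
\item[(i)] If $D$ is a ball, then $\limsup_{h\to0}h^{p-1}\operatorname{Err}^+(h,x)>0$ for every $x\in X$.
\item[(ii)] Suppose that $D$ coincides with $\{x_d>x_1^3\}$ near the origin, and let $x(\tau)=(\tau,0,\dots,0,\tau^3)$. Then $\kappa(x(\tau))=O(|\tau|)$ and
\[
\liminf_{h\to0}\ h^{p/2}\sup_{|\tau|\le\sqrt h}\operatorname{Err}^\pm(h,x(\tau))>0 .
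\]
\end{itemize}
In particular, the uniform remainder $O(h^{-\max(p-1,\,p/2)})$ cannot be replaced by $o(h^{-\max(p-1,\,p/2)})$ for any $d\geq 3$ and $p>0$.
\end{Proposition}

\begin{proof}
(i) Consider the unit sphere. On spherical harmonics of degree $l$ we have
\[
K=\frac{d-2}{2(2l+d-2)},\qquad \DD=l+\frac{d-2}{2},
\]
and the dimension of this space is comparable to $l^{d-2}$. By rotation invariance, the sum in \eqref{eq:main} jumps at this eigenvalue by an amount comparable to $l^{2\alpha+1}l^{d-2}=l^{p-1}$. The main term is continuous, and (i) follows.

(ii) At $x(\tau)$ the principal curvatures are $\kappa_1=6\tau(1+O(\tau^4))$ and $\kappa_2=\dots=\kappa_n=0$. Hence $W_p^\pm(x(\tau))=c\,(\pm\kappa_1)_+^p$ with $c>0$. Put $B=\DD^{\alpha+1/2}$ and
\[
E_h(z)=h^{p/2}\sum_{\pm\lambda_j>h}\big|Bu_j\big(x(\sqrt h\,z)\big)\big|^2,\qquad|z|\le1 .
\]
Let $V$ be a smooth vector field on $X$ that equals $x'(\tau)$ along the curve. At the points under consideration $\kappa\le C\sqrt h$. So Theorem \ref{thm:weyl} gives
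\[
\sum_{\pm\lambda_j>h}V^{i}Bu_j\;\overline{V^{i'}Bu_j}=O\big(h^{-(p+i+i')/2}\big)\qquad(i,i'\ge0).
\]
Therefore the functions $E_h$ are bounded in $C^\infty([-1,1])$.

If the lower limit in (ii) were zero, a sequence of the $E_h$ would converge uniformly to $c\,(\pm6z)_+^p$. The limit would then be smooth. This is impossible, because $z_+^p$ is not smooth at $0$ for any $p>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACL} H. Ammari, Y. T. Chow and H. Liu, \emph{Quantum ergodicity and localization of plasmon resonances}, J. Funct. Anal. 285 (2023), no. 4; arXiv:2003.03696.

\bibitem{ACLS} H. Ammari, Y. T. Chow, H. Liu and M. Sunkula, \emph{Quantum integrable systems and concentration of plasmon resonance}, arXiv preprint, September 2021.

\bibitem{An} A. S. Andreev, \emph{Asymptotics of the spectrum of compact pseudodifferential operators in a Euclidean domain}, Math. USSR-Sb. 65 (1990), 205--228.

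\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols}, Vestnik Leningrad. Univ. (1977), no. 13, 13--21.

\bibitem{BLLW} E. Bl{\aa}sten, H. Li, H. Liu and Y. Wang, \emph{Localization and geometrization in plasmon resonances and geometric structures of Neumann--Poincar\'e eigenfunctions}, ESAIM Math. Model. Numer. Anal. 54 (2020), 957--976.

\bibitem{CHT} Y. Colin de Verdi\`ere, L. Hillairet and E. Tr\'elat, \emph{Spectral asymptotics for sub-Riemannian Laplacians, I}, Duke Math. J. 167 (2018), 109--174.

\bibitem{EGK} S. Eswarathasan, A. Greenleaf and B. Keeler, \emph{Pointwise Weyl laws for quantum completely integrable systems}, arXiv:2411.10401.

\bibitem{Ho68} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968), 193--218.

\bibitem{Ho1} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

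\bibitem{Iv} V. Ivrii, \emph{Microlocal Analysis, Sharp Spectral Asymptotics and Applications}, Springer, 2019.

\bibitem{IvLoops} V. Ivrii, \emph{Short loops and pointwise spectral asymptotics}, arXiv:1005.0713.

\bibitem{JKM} Y.-G. Ji, D. Kawagoe and Y. Miyanishi, \emph{Precise eigenvalue asymptotics for electrostatic layer potential operators}, arXiv:2611.22269.

\bibitem{KPS} D. Khavinson, M. Putinar and H. S. Shapiro, \emph{Poincar\'e's variational problem in potential theory}, Arch. Ration. Mech. Anal. 185 (2007), 143--184.

\bibitem{Mi} Y. Miyanishi, \emph{Weyl's law for the eigenvalues of the Neumann--Poincar\'e operators in three dimensions: Willmore energy and surface geometry}, Adv. Math. 406 (2022); arXiv:1806.03657.

\bibitem{MR} Y. Miyanishi and G. Rozenblum, \emph{Eigenvalues of the Neumann--Poincar\'e operator in dimension 3: Weyl's law and geometry}, St. Petersburg Math. J. 31 (2020), 371--386.

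\bibitem{Se} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. 10 (1967), 288--307.

\bibitem{Ta81} M. E. Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations II}, Springer, 1996.

\bibitem{Ze} S. Zelditch, \emph{Quantum ergodicity of $C^*$ dynamical systems}, Comm. Math. Phys. 177 (1996), 507--528.

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
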